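\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\f}{\widetilde{f}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\term}[1]{\medskip\noindent{\sc #1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Kneading theorems for systems of monotone functions]{Short Proofs of the Kneading Theorems for Systems of Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
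\keywords{Kneading theory, topological conjugacy, monotone maps}
\subjclass[2020]{37B10, 37C15, 37E05}

\begin{abstract}
Araujo and Zamudio Espinosa showed that, under a separability hypothesis, kneading sequences classify finite families of monotone functions on the line. We give a short proof, in which the graph of the conjugacy is a maximal increasing set and maximality turns forward invariance into backward invariance. We also construct their linearizing measure directly, on all Borel sets.
\end{abstract}

\maketitle

\section{Introduction}

Much of the dynamics of a multimodal map can be read off from finitely many orbits. This is the theme of the kneading theory of Milnor and Thurston \cite{MT}: the itineraries of the turning points determine the combinatorial type of the map, and they lead to a piecewise linear model when the entropy is positive. Araujo and Zamudio Espinosa \cite{AZ} carried both facts over to \emph{systems} $\F=\{f_1,\dots,f_n\}$ of strictly monotone functions whose domains may overlap. Our aim is to give simpler proofs of their two main theorems.

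For a single map the classification is explained in \cite[Chapter II]{dMvS}. Linear models go back to Parry \cite{Parry}. For discontinuous maps, Alsed\`a and Misiurewicz \cite{AM} obtain them by Markov approximation, and Rugh and Tan \cite{RT} by a weighted kneading determinant. Overlaps bring a new difficulty: orbits branch in both directions of time, so one must control words that alternate arbitrarily often between the $f_i$ and their inverses. In this generality we know of no proofs other than those of \cite{AZ}.

The classification theorem reads as follows; the terminology is recalled in Section \ref{sec:def}.

\begin{thm}[{\cite[Theorem 1.1]{AZ}}]\label{main1}
Let $\F=\{f_1,\dots,f_n\}$ and $\wt\F=\{\f_1,\dots,\f_n\}$ satisfy the separability hypothesis, and suppose that for each $i$ the functions $f_i,\f_i$ have the same domain and the same orientation.
\begin{enumerate}[{\rm (1)}]
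\item The systems have the same kneading sequence if and only if they are combinatorially equivalent.
\item Suppose further that every bounded component of $\R\setminus\cl(\cc_G)$ has both endpoints in $\cc_G$, and likewise for $\wt\cc_G$. Then the systems have the same kneading sequence if and only if $\F$ in $\cl(\cc_G)$ is topologically conjugate to $\wt\F$ in $\cl(\wt\cc_G)$.
\end{enumerate}
\end{thm}

The core of the original proof, \cite[Theorem 3.12]{AZ}, is a nested induction on the number of alternations in a word and on the length of its last block, with many cases. We avoid it by letting both systems act on the plane through the maps $f_i\times\f_i$. To a planar set $X$ we attach its polar $X^*$, made of the points that are in increasing position with every point of $X$. Passing to the polar exchanges forward and backward invariance. We then write down a forward invariant subset of $\cc_G\times\wt\cc_G$ that equals its own polar there. It is thus invariant under all words, and it is the graph we want.

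The polar is a strict variant of the monotone polar of convex analysis \cite{MLS}. The two-case argument of Lemma \ref{lem:polar} is abstracted from the inductive step of \cite[Proposition 3.7]{AZ}, and Steps 1 and 2 of Proposition \ref{prop:M} recast \cite[Propositions 3.7 and 3.10]{AZ}. The new point is the use of a self-polar set in Steps 3 and 4.

The second theorem involves the growth rate $s$ of the number of words whose domain has interior, and the growth rate $s_0$ of the number of those whose domain ends at a turning point.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{AZ}}]\label{main2}
If $s>s_0$, there is a Borel probability measure $\Lambda$ on $\R$ such that, for every Borel set $J$,
\[
\Lambda(J)=\tfrac1s\bigl[\Lambda(f_1(J))+\dots+\Lambda(f_n(J))\bigr].
\]
\end{thm}

In \cite{AZ} the measure lives on a sub-$\sigma$-algebra of the Borel sets, and it is reached through the kneading matrix, the kneading determinant and an extension theorem. We take a weak limit instead, in the manner of Patterson \cite{Pat} and of Denker and Urba\'nski \cite{DU}. We then check that $\Lambda$ extends the measure of \cite{AZ}. The results of \cite{AZ} on the zeros of the determinant and on the skew product are neither used nor reproved.

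Section \ref{sec:def} collects the definitions. Sections \ref{sec:knead} and \ref{sec:measure}, which are independent, prove Theorems \ref{main1} and \ref{main2}. Section \ref{sec:ex} records a by-product and an example.

\section{Basic definitions}\label{sec:def}

All notions in this section come from \cite{AZ}. A \emph{system} is a finite family of continuous strictly monotone functions $f_i\colon I_i\to\R$, $1\le i\le n$, on nondegenerate compact intervals. The endpoints of the $I_i$ are its \emph{turning points}. Objects attached to a second system carry a tilde.

Let $G$ be the free group on $a_1,\dots,a_n$. We call the elements $a_i^{\pm1}$ \emph{letters}, and write $|g|$ for word length. The set $S$ consists of the words in $a_1,\dots,a_n$, including the empty word $e$, and $S^{-1}$ consists of their inverses. Put $f_e=\mathrm{Id}_\R$ and $f_{a_i^{\pm1}}=f_i^{\pm1}$. For a reduced word $g=x_1\cdots x_m$ put $f_g=f_{x_m}\circ\dots\circ f_{x_1}$, on its natural domain. For $g\ne e$ this domain is a compact interval, a point or empty. We abbreviate $f_g(J\cap\Dom f_g)$ to $f_g(J)$. The symbol $[x,y]$ denotes the closed interval between $x$ and $y$ in either order, and $\lambda(x,y)\in\{-1,0,1\}$ is the sign of $y-x$.

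\term{Kneading sequence} The \emph{address} $D(x)$ is the list of the signs $\lambda(x,c)$, where $c$ runs over the turning points. Two systems with the same domains have the \emph{same kneading sequence} if, for every turning point $c$ and $g\in S$, the points $f_g(c)$ and $\f_g(c)$ are either both undefined, or both defined and of the same address.

\term{Critical orbits} For $H=G$, $S$ or $S^{-1}$, let $\cc_H$ be the set of all points $f_g(c)$ with $g\in H$ and $c\in\Dom f_g$ a turning point. A set $K$ is \emph{invariant} if $f_g(K)\subset K$ for all $g\in G$. The set $\cc_G$ is invariant and bounded.

\term{Equivalence and conjugacy} Consider increasing bijections $\varphi\colon K\to\wt K$ between invariant sets such that, for all $g\in G$,
\begin{equation}\label{eq:conj}
\varphi(K\cap\Dom f_g)=\wt K\cap\Dom\f_g,\qquad
\varphi\circ f_g=\f_g\circ\varphi\ \text{ on }K\cap\Dom f_g.
\end{equation}
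Such a map is a \emph{topological conjugacy} from $\F$ in $K$ to $\wt\F$ in $\wt K$ if it is a homeomorphism. It is a \emph{combinatorial equivalence} if $K=\cc_G$, $\wt K=\wt\cc_G$ and it sends the endpoints of each $I_i$ to the corresponding endpoints of $\wt I_i$.

\term{Separability} A word $g$ \emph{separates} $x$ and $y$ if exactly one of them lies in $\Dom f_g$, or if both do and $D(f_g(x))\ne D(f_g(y))$. The \emph{separability hypothesis} consists of a condition on the past and one on the future:
\begin{enumerate}
\item[(P)] for $i\neq j$, any two distinct points $x\in f_i^{-1}(\cc_{S^{-1}})$ and $y\in f_j^{-1}(\cc_{S^{-1}})$ are separated by an element of $S^{-1}$;
\item[(F)] any two distinct points of $\cc_G$ are separated by an element of $S$.
\end{enumerate}

\term{Growth numbers} Let $W_m=\{g\in S:|g|=m,\ \inte\Dom f_g\ne\emptyset\}$ and $\ell(m)=\#W_m$. Let $\ell_x(m)$ count the $g\in W_m$ with $x\in\inte\Dom f_g$, and let $\ell'_x(m)$ count those with $x\in\partial\Dom f_g$. With $c$ running over the turning points,
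\[
s=\limsup_{m\to\infty}\ell(m)^{1/m},\qquad
s_0=\max_c\,\limsup_{m\to\infty}\ell'_c(m)^{1/m}.
\]

\section{Kneading sequences}\label{sec:knead}

In this section we prove Theorem \ref{main1}. Separation is used only through the following observation, whose first half is also in \cite[Lemma 6.1]{AZ}.

\begin{lem}\label{lem:sep}
If an element of $S$ separates $x$ and $y$, then $[x,y]$ meets $\cc_{S^{-1}}$. If an element of $S^{-1}$ separates them, then $[x,y]$ meets $\cc_S$.
\end{lem}

\begin{proof}
Let $g$ be the separating word. If $x,y\in\Dom f_g$, then $[f_g(x),f_g(y)]$ contains a turning point $c$, and $f_{g^{-1}}(c)\in[x,y]$. Otherwise let $h$ be the longest prefix of $g$ with $x,y\in\Dom f_h$, and let $a$ be the next letter. Exactly one of $f_h(x),f_h(y)$ lies in $\Dom f_a$. So $[f_h(x),f_h(y)]$ contains an endpoint $z$ of $\Dom f_a$, and $f_{h^{-1}}(z)\in[x,y]$. Here $z$ is a turning point if $a=a_i$, and the $f_i$-image of one if $a=a_i^{-1}$.
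\end{proof}

Fix two systems $\F,\wt\F$ with the same domains and orientations. Points of the plane are written $u=(u_1,u_2)$.

\term{Product maps} For a letter $a$, let $R_a=\Dom f_a\times\Dom\f_a$, and let $E_a$ consist of the lower left and upper right corners of this rectangle. The map $F_a=f_a\times\f_a\colon R_a\to R_{a^{-1}}$ is a homeomorphism with inverse $F_{a^{-1}}$. Since the orientations agree, $F_a(E_a)=E_{a^{-1}}$. Put
\[
\Delta=E_{a_1}\cup\dots\cup E_{a_n}=\{(c,c):c\text{ is a turning point}\}.
\]

\term{Polars and chains} Write $u\asymp v$ if $\lambda(u_1,v_1)=\lambda(u_2,v_2)$. This relation is reflexive and symmetric, though not transitive. For sets, $X\asymp Y$ means that $u\asymp v$ for all $u\in X$ and $v\in Y$. The \emph{polar} of $X$ is
\[
X^*=\{u\in\R^2:u\asymp X\}.
\]
We call $X$ a \emph{chain} if $X\subset X^*$, that is, if $X$ is the graph of an increasing bijection between its two projections.

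\term{Stability} A set $X$ is \emph{$a$-stable} if $X\asymp E_a$ and $F_a(X\cap R_a)\subset X$. It is \emph{forward stable} if it is $a_i$-stable for all $i$, and \emph{backward stable} if it is $a_i^{-1}$-stable for all $i$.

\begin{lem}\label{lem:basic}
Let $a$ be a letter.
\begin{enumerate}[{\rm (a)}]
\item For $u,v\in R_a$, we have $u\asymp v$ if and only if $F_a(u)\asymp F_a(v)$.
\item If $u\asymp w$, $w\asymp v$ and $w_k\in[u_k,v_k]$ for some $k\in\{1,2\}$, then $u\asymp v$.
\item Let $X$ be stable for each letter of a reduced word $g$, and let $u\in X$. Then $u_1\in\Dom f_g$ if and only if $u_2\in\Dom\f_g$, and in that case $(f_g(u_1),\f_g(u_2))\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) holds because $f_a$ and $\f_a$ have the same orientation. In (b), say $u_k\le w_k\le v_k$. The same inequalities hold in the other coordinate, with equality in the same places. For (c), note that $u\asymp E_a$ makes $u_1\in\Dom f_a$ equivalent to $u_2\in\Dom\f_a$, and apply the letters of $g$ one at a time.
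\end{proof}

The next lemma reverses the direction of time.

\begin{lem}\label{lem:polar}
If $X$ is $a$-stable and contains $E_{a^{-1}}$, then $X^*$ is $a^{-1}$-stable.
\end{lem}

\begin{proof}
Clearly $X^*\asymp E_{a^{-1}}$. Given $u\in R_a$ with $F_a(u)\in X^*$, and given $w\in X$, we must show that $u\asymp w$. If $w\in R_a$, then $F_a(w)\in X$, so $F_a(u)\asymp F_a(w)$ and Lemma \ref{lem:basic}(a) applies. If $w\notin R_a$, then $w\asymp E_a$ forces $w$ to lie strictly below and to the left of all of $R_a$, or strictly above and to the right of it. Again $u\asymp w$.
\end{proof}

\begin{prop}\label{prop:M}
If $\F$ and $\wt\F$ satisfy the separability hypothesis and have the same kneading sequence, then there is a forward and backward stable chain $M$ with $\Delta\subset M\subset\cc_G\times\wt\cc_G$.
\end{prop}

\begin{proof}
Put $\Omega=\cc_G\times\wt\cc_G$. Since $F_a(\Omega\cap R_a)\subset\Omega$, intersecting with $\Omega$ preserves $a$-stability. Let $A\subset\Omega$ be the set of points reached from $\Delta$ in zero or more steps by the maps $F_{a_i}$, and define $B\subset\Omega$ in the same way with the maps $F_{a_i^{-1}}$. Note that $A$ contains $E_a$ for every letter $a$. We shall show that
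\[
M=B^*\cap\Omega
\]
has the required properties.

\term{Step 1} \emph{$A\asymp B$.} Equality of the kneading sequences gives $A\asymp\Delta$, so $A$ is forward stable. By Lemma \ref{lem:polar}, $A^*$ is backward stable. It contains $\Delta$, hence it contains $B$.

In particular $B\asymp E_a$ for every $a$, so $B$ is backward stable. By Lemma \ref{lem:basic}(c), the projections of $A$ are $\cc_S$ and $\wt\cc_S$, and those of $B$ are $\cc_{S^{-1}}$ and $\wt\cc_{S^{-1}}$.

\term{Step 2} \emph{$B$ is a chain.} We prove $u\asymp v$ for $u,v\in B$ by induction on the total number of steps needed to reach them. If one of them lies in $\Delta\subset A$, use Step 1. Otherwise $u=F_{a_i^{-1}}(u')$ and $v=F_{a_j^{-1}}(v')$, where $u',v'\in B$ need fewer steps. If $i=j$, use $u'\asymp v'$ and Lemma \ref{lem:basic}(a). If $i\ne j$ and $u\ne v$, pick $k$ with $u_k\ne v_k$. Condition (P) for the $k$th system and Lemma \ref{lem:sep} give $w\in A$ with $w_k\in[u_k,v_k]$. Then $u\asymp v$ by Step 1 and Lemma \ref{lem:basic}(b).

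\term{Step 3} \emph{$M$ is a chain.} Given $u\ne v$ in $M$, pick $k$ with $u_k\ne v_k$. Condition (F) for the $k$th system and Lemma \ref{lem:sep} give $w\in B$ with $w_k\in[u_k,v_k]$. As $u,v\in B^*$, Lemma \ref{lem:basic}(b) yields $u\asymp v$.

\term{Step 4} \emph{$M$ is stable in both directions.} By Steps 1 and 2, $M$ contains $A$ and $B$. Together with Step 3 this gives
\[
M\subset M^*\cap\Omega\subset B^*\cap\Omega=M.
\]
Since $B$ is backward stable and contains $\Delta$, Lemma \ref{lem:polar} shows that $M=B^*\cap\Omega$ is forward stable. Since $M$ contains every $E_a$, the same lemma now shows that $M=M^*\cap\Omega$ is backward stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We begin with the ``if'' direction of both items. Let $\varphi\colon K\to\wt K$ be the given equivalence or conjugacy. Both sets contain the turning points, and $\varphi$ maps $K\cap I_i$ increasingly onto $\wt K\cap I_i$, so $\varphi$ fixes every turning point $c$. By \eqref{eq:conj}, $f_g(c)$ is defined exactly when $\f_g(c)$ is, and then $\varphi(f_g(c))=\f_g(c)$. An increasing bijection that fixes the turning points preserves addresses, so the kneading sequences agree.

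Suppose conversely that they agree, and take $M$ from Proposition \ref{prop:M}.

\medskip\noindent
(1) As $\Delta\subset M$, Lemma \ref{lem:basic}(c) shows that $M$ projects onto $\cc_G$ and onto $\wt\cc_G$. Being a chain, $M$ is the graph of an increasing bijection $\varphi\colon\cc_G\to\wt\cc_G$, which fixes the turning points. Lemma \ref{lem:basic}(c) for $M$ is exactly \eqref{eq:conj}.

\medskip\noindent
(2) The compact set $N=\cl(M)$ projects onto $K=\cl(\cc_G)$ and onto $\wt K=\cl(\wt\cc_G)$. To see that it is a chain, let $u,v\in N$ with $u_1<v_1$. If the interval $(u_1,v_1)$ contains two points of $\cc_G$, call them $p<q$. If not, it contains a component $(p,q)$ of $\R\setminus K$, and $p,q\in\cc_G$ by hypothesis. In both cases the points of $\cc_G$ near $u_1$ are at most $p$, and those near $v_1$ are at least $q$. Approximating $u$ and $v$ from $M$, we get
\[
u_2\le\varphi(p)<\varphi(q)\le v_2.
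\]
Symmetrically, $u_2<v_2$ implies $u_1<v_1$. Thus $N$ is the graph of an increasing bijection $K\to\wt K$, which is a homeomorphism because $N$ is compact.

For each letter $a$ we have $E_a\subset M\subset N$, so $N\asymp E_a$. A point of $N\cap R_a$ therefore lies in $E_a$ or in the interior of $R_a$, and in either case in $\cl(M\cap R_a)$. By continuity $F_a(N\cap R_a)\subset N$. So $N$ is stable for all letters, and Lemma \ref{lem:basic}(c) gives both the invariance of $K,\wt K$ and \eqref{eq:conj}.
\end{proof}

\section{The linearizing measure}\label{sec:measure}

Throughout this section $s>s_0$. Call a sequence \emph{slow} if its generating series has radius of convergence greater than $1/s$. Sums and convolutions of slow sequences are slow. By hypothesis $b(m)=\sum_c\ell'_c(m)$, summed over the turning points, is slow. Put
\[
\mathfrak A=\{x\in\R:\ell_x\text{ is slow}\},\qquad V=\bigcup_i\partial\Img f_i .
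\]

\begin{lem}\label{lem:slow}
We have $V\subset\mathfrak A$, and $\ell'_x$ is slow for every $x\in\mathfrak A$.
\end{lem}

\begin{proof}
Let $v=f_i(c)$ with $c\in\partial I_i$. If $g\in S$ and $v\in\inte\Dom f_g$, then $\Dom f_{a_ig}$ is a nondegenerate subinterval of $I_i$ containing $c$. Hence $\ell_v(m)\le b(m+1)$.

Next let $g\in W_m$ and $x\in\partial\Dom f_g$. Write $g=hg'$, where $h$ is the longest prefix with $x\in\inte\Dom f_h$, and let $a_j$ be the first letter of $g'$. By maximality $f_h(x)\in\partial I_j$, and $\Dom f_{g'}$ is a nondegenerate subinterval of $I_j$ containing this point. Hence $\ell'_x(m)\le\sum_{k<m}\ell_x(k)\,b(m-k)$.
\end{proof}

For a finite signed Borel measure $\mu$, define the measure $T\mu(J)=\sum_i\mu(f_i(J))$. In the total variation norm, $\|T\|\le n$. We have to solve $T\Lambda=s\Lambda$. For $m\ge1$ and $g\in W_m$ put
\[
\nu_g(J)=\frac{\Leb(f_g(J))}{\Leb(\Img f_g)},\qquad
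\nu_m=\sum_{g\in W_m}\nu_g,\qquad \rho_m=\nu_m-T\nu_{m-1},
\]
where $\nu_0=0$ and $\Leb$ is Lebesgue measure. Each $\nu_g$ is a nonatomic probability measure on $\Dom f_g$.

\begin{lem}\label{lem:rho}
For all $m\geq1$ we have $\|\rho_m\|\le b(m)$.
\end{lem}

\begin{proof}
For $m=1$ this says $n\le2n$. For $m\ge2$ the definitions give
\[
\rho_m=\sum_{a_ig\in W_m}\Bigl(1-\frac{\Leb(\Img f_{a_ig})}{\Leb(\Img f_g)}\Bigr)\nu_{a_ig}.
\]
Each coefficient lies in $[0,1]$ and vanishes when $\Dom f_g\subset\Img f_i$. In the remaining terms the interval $\Dom f_g$ meets both $\Img f_i$ and its complement, so it contains $f_i(c)$ for some $c\in\partial I_i$. Then $a_ig$ is counted by $\ell'_c(m)$.
\end{proof}

We use two standard facts. Every sequence of probability measures on a compact interval has a weakly convergent subsequence. If $\mu_k\to\mu$ weakly, then $\mu(U)\le\liminf\mu_k(U)$ for open $U$, and $\int\psi\,d\mu_k\to\int\psi\,d\mu$ for bounded Borel $\psi$ that is continuous $\mu$-almost everywhere.

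\begin{proof}[Proof of Theorem \ref{main2}]
For $0<t<1/s$ put $\mu_t=\sum_{m\ge1}t^m\nu_m$ and $r_t=\sum_{m\ge1}t^m\rho_m$, so that
\begin{equation}\label{eq:mu}
\mu_t=tT\mu_t+r_t.
\end{equation}
Since $\ell(m+k)\le\ell(m)\ell(k)$, Fekete's lemma gives $s=\inf_m\ell(m)^{1/m}$. Hence $\|\mu_t\|=\sum_{m\ge1}\ell(m)t^m\to\infty$ as $t\uparrow1/s$, while $\|r_t\|$ stays bounded by Lemma \ref{lem:rho}. The probability measures $\Lambda_t=\mu_t/\|\mu_t\|$ therefore satisfy
\begin{equation}\label{eq:approx}
\|T^m\Lambda_t-s^m\Lambda_t\|\to0\quad\text{as }t\uparrow1/s
\end{equation}
for $m=1$, and then for each fixed $m$ because $T$ is bounded. They are all supported in $\bigcup_iI_i$. Let $\Lambda$ be their weak limit along some sequence $t_k\uparrow1/s$.

We claim that $\Lambda$ has no atom at any $x\in\mathfrak A$; the estimate adapts the usual proof of continuity of the semiconjugacy \cite{MT,AM}. Fix $m$, and take an open interval $U\ni x$ that meets $\Dom f_g$, for $g\in W_m$, only when $x\in\Dom f_g$. As $\Lambda_t$ is nonatomic,
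\[
T^m\Lambda_t(U)=\sum_{g\in W_m}\Lambda_t(f_g(U))\le\ell_x(m)+\ell'_x(m).
\]
By \eqref{eq:approx}, $\Lambda(\{x\})\le\Lambda(U)\le s^{-m}(\ell_x(m)+\ell'_x(m))$. The last quantity tends to $0$ by Lemma \ref{lem:slow}, which proves the claim.

In particular $\Lambda(V)=0$. For bounded continuous $\psi$ and any finite measure $\mu$,
\[
\int\psi\,d(T\mu)=\int\sum_i\mathbf 1_{\Img f_i}\cdot(\psi\circ f_i^{-1})\,d\mu,
\]
and the last integrand is continuous off $V$. So $T\Lambda_{t_k}\to T\Lambda$ weakly, and \eqref{eq:approx} gives $T\Lambda=s\Lambda$.
\end{proof}

It remains to compare $\Lambda$ with the measure of \cite[Theorem 4.10]{AZ}. Let $\ell(m|J)$ count the $g\in W_m$ with $\inte(J\cap\Dom f_g)\ne\emptyset$, and put $L(J)(t)=\sum_{m\ge1}\ell(m|J)t^{m-1}$. Let $\mathscr A$ be the algebra of finite unions of intervals whose finite endpoints lie in $\mathfrak A$. That measure is defined on the $\sigma$-algebra generated by $\mathscr A$, and on $\mathscr A$ it is given by the limit below. The next proposition thus shows that it is a restriction of $\Lambda$. To see that the limit exists we use meromorphic continuation, an idea of \cite{MT} on which \cite{AZ} also relies.

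\begin{prop}
For every $J\in\mathscr A$ we have $\displaystyle\Lambda(J)=\lim_{t\uparrow1/s}\frac{L(J)(t)}{L(\R)(t)}$.
\end{prop}

\begin{proof}
If $\inte\Dom f_g$ misses $\partial J$, then $\nu_g(J)\in\{0,1\}$ equals the contribution of $g$ to $\ell(m|J)$. So $|\nu_m(J)-\ell(m|J)|\le\sum_{x\in\partial J}\ell_x(m)$, which is slow, and the quotient in the statement differs from $\Lambda_t(J)$ by $o(1)$. Also $\Lambda_{t_k}(J)\to\Lambda(J)$, since $\Lambda(\partial J)=0$. It suffices to show that $\Lambda_t(J)$ converges as $t\uparrow1/s$.

Regard $\Phi_x=\mu_t((-\infty,x])$ as a power series in $t$, and let $\sigma(f_g)=\pm1$ be the orientation of $f_g$. Evaluating \eqref{eq:mu} on $(-\infty,x]$, and recalling that $\mu_t$ is nonatomic, we get
\[
\Phi_x=t\sum_{i:\,x\in\inte I_i}\sigma(f_i)\Phi_{f_i(x)}+t\sum_{v\in V}\kappa_v(x)\Phi_v+r_t((-\infty,x]),
\]
with integers $\kappa_v(x)$ independent of $t$ and of modulus at most $n$. Substituting this identity repeatedly into its first sum gives
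\begin{equation}\label{eq:linear}
\Phi_x=\alpha_x+t\sum_{v\in V}\beta_{x,v}\Phi_v,
\end{equation}
where, with sums over the $g\in S$ such that $x\in\inte\Dom f_g$,
\[
\alpha_x=\sum_g\sigma(f_g)t^{|g|}\,r_t((-\infty,f_g(x)]),\qquad
\beta_{x,v}=\sum_g\sigma(f_g)t^{|g|}\kappa_v(f_g(x)).
\]
The coefficients of $\alpha_x$ and $\beta_{x,v}$ are bounded by the convolution $\ell_x*b$ and by $n\ell_x$, so they are slow for $x\in\mathfrak A$. For $x\in V$ the equations \eqref{eq:linear} form a finite linear system whose determinant is $1$ at $t=0$. By Cramer's rule each $\Phi_v$, and then each $\Phi_x$ with $x\in\mathfrak A$, extends meromorphically to a disc of radius greater than $1/s$.

Both $\mu_t(J)$ and $\|\mu_t\|$ are finite linear combinations of such $\Phi_x$, since any $x$ to the right of all the $I_i$ lies in $\mathfrak A$ and has $\Phi_x=\|\mu_t\|$. Hence $\Lambda_t(J)$ is meromorphic at $1/s$. It lies in $[0,1]$ for $0<t<1/s$, so it has no pole there, and it converges.
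\end{proof}

\section{Examples and applications}\label{sec:ex}

Condition (P) entered only in Step 2 of Proposition \ref{prop:M}. The proof therefore gives an exact criterion when (P) is dropped.

\begin{cor}
Let $\F,\wt\F$ have the same domains and orientations, and let both satisfy {\rm (F)}. They are combinatorially equivalent if and only if they have the same kneading sequence and
\[
\lambda(f_g(c),f_h(c'))=\lambda(\f_g(c),\f_h(c'))
\]
for all turning points $c,c'$ and all $g,h\in S^{-1}$ for which both sides are defined.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:conj}. The displayed condition says that $B$ is a chain, so it replaces Step 2, and the rest of the proof of Theorem \ref{main1}(1) is unchanged.
\end{proof}

Finally, $\Lambda$ can have atoms outside $\mathfrak A$.

\begin{example}
Take $f_1(x)=2x$ and $f_2(x)=3x$ on $[-1,1]$, a system considered in \cite[Example 1]{AZ}. For $g\in S$ of length $m\ge1$, the domain of $f_g$ is a neighbourhood of $0$ contained in $[-2^{1-m},2^{1-m}]$. Hence $s=2$, $s_0=0$ and $\mathfrak A=\R\setminus\{0\}$. The measure $\Lambda=2^{-m}T^m\Lambda$ is supported in each of these intervals, so it is the Dirac mass at $0$.
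\end{example}

\end{document}
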